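\documentclass[11pt,reqno,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\def\R{\mathbb R}
\def\B{\mathcal B}
\def\cL{\mathcal L}
\def\PP{\mathbb P}
\def\om{\omega}
\def\ep{\epsilon}

\begin{document}
\title{Sharp thresholds for quenched and annealed response\\ of skew products with a varying base}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study skew products whose base and fiber maps both depend on a parameter, and whose fibers lose memory at an exponential rate $\lambda$. We prove quenched response of every order below $\lambda/\chi$, where $\chi$ is the top Lyapunov exponent of the inverse base map. Annealed averages and variances are smoother: their threshold is $\lambda/c_++\lambda/c_-$, where $c_\pm$ are the forward and backward growth rates of the base, and strong unstable directions do not count in $c_+$. In particular, over Dolgopyat's partially hyperbolic systems annealed linear response holds with no bunching condition. Both thresholds are optimal, endpoints included, even for ergodic volume preserving bases.
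\end{abstract}

\section{Introduction}
A family of maps $\tau_\ep$ with invariant measures $\mu_\ep$ has \emph{linear response} if $\ep\mapsto\int\Phi\,d\mu_\ep$ has a derivative at $0$ for all regular $\Phi$. We are interested in the families
\[
\tau_\ep(\om,x)=(\sigma_\ep\om,T_{\om,\ep}x),\qquad(\om,x)\in\Omega\times M,
\]
where $\sigma_\ep$ is a diffeomorphism preserving a probability measure $\PP_\ep$. The fiber maps, for instance expanding ones, lose memory at a rate $\lambda>0$ and have equivariant measures $h_{\om,\ep}$. The \emph{quenched} problem concerns $\ep\mapsto h_{\om,\ep}$ for fixed $\om$. The \emph{annealed} problem concerns $\mu_\ep=\int\delta_\om\otimes h_{\om,\ep}\,d\PP_\ep(\om)$. In both, loss of memory competes with the separation of the orbits of $\sigma_\ep$ and $\sigma:=\sigma_0$.

We first show that quenched response of order $\beta$ holds almost surely when $\beta\chi<\lambda$, where $\chi$ is the top Lyapunov exponent of $\sigma^{-1}$ (Theorem~\ref{TQ}).

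Our main result is annealed. Let $T\Omega=E^{cs}\oplus E^u$ be a dominated splitting for $\sigma$ with $E^u$ expanded. We allow $E^u=\{0\}$, so this is no restriction on $\sigma$. Put
\begin{equation}\label{rates}
c_+=\lim_{n\to\infty}\tfrac1n\ln^+\|D\sigma^n|_{E^{cs}}\|_\infty,\qquad
c_-=\lim_{n\to\infty}\tfrac1n\ln^+\|D\sigma^{-n}\|_\infty,\qquad
\beta_*=\frac\lambda{c_+}+\frac\lambda{c_-}\in(0,\infty].
\end{equation}
For smooth data and each $\beta<\beta_*$ we construct a $C^\beta$ function $G(\om,\ep)$ such that $\int\Phi\,d\mu_\ep=\int G(\cdot,\ep)\,d\PP_\ep$ for every $u$-Gibbs state $\PP_\ep$ (Theorem~\ref{TA}). So, if the base has linear response for $C^s$ observables, the skew product has linear response whenever
\[
\frac\lambda{c_+}+\frac\lambda{c_-}>\max(1,s).
\]
When $c_+=0$ this condition is empty, however strongly $\sigma$ expands and contracts. The same holds for the asymptotic moments (Theorem~\ref{TV}).

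One might hope that no condition is ever needed when all $\sigma_\ep$ preserve the same volume. This is false. For every triple $\lambda,c_+,c_->0$ we construct such a family, with every $\sigma_\ep$ ergodic, whose physical measures $\mu_\ep$ have no expansion of order $\beta_*$ (Theorem~\ref{TS}). Thus $\beta_*>1$ is the exact condition on the rates that guarantees annealed linear response over conservative bases.

\subsection{Comparison with earlier work}
\subsubsection{Annealed results}
The closest work is that of Dragi\v cevi\'c and Hafouta \cite{DH}, whose setting we adopt. They deduce annealed response from quenched response, and so need at least $c_-<\lambda$. Their results on regularity in $\om$ and on moments require $\|\sigma^{-j}\|_{C^s}=O(e^{cj})$ with $c<\lambda/s^2$. Their base examples for linear response are rotations and perturbed circle rotations; over Dolgopyat's systems \cite{Dol} they obtain statistical stability. We obtain linear response over those systems, and our argument applies even when quenched response fails at every $\om$. In return, we take the base to be $C^\infty$ and assume loss of memory in each space of our scale. The latter holds for smooth fiber maps in both classes treated in \cite{DH}.

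Uniformly hyperbolic systems are covered by \cite{Ru,GL}, and skew products with contracting fibers by Alves and Bahsoun \cite{AB}. Zhang \cite{Zh} showed that linear response can fail for partially hyperbolic maps with mostly contracting center. Our counterexamples have a different mechanism and match the positive results exactly.

\subsubsection{Quenched results}
For a fixed base see \cite{RS,DS,CN,DGS}, and for sequential systems see \cite{GaLu}. For a varying base, \cite[Theorem 3]{DH} gives linear response under a uniform bound on the growth of $\mathrm{Lip}(\sigma^{-j})$, assuming also that the operators $\partial_\ep\cL_{\sigma_\ep^{-j}\om,\ep}|_{\ep=0}$ are bounded uniformly in $j$. That assumption typically fails already for $\sigma_\ep\om=\om+\alpha+\ep$, where $\partial_\ep\sigma_\ep^{-j}\om=-j$. We remove it, replace the uniform rate by a Lyapunov exponent, and treat all orders. Conditions of the type $\beta\chi<\lambda$ are familiar from the regularity theory of invariant graphs \cite{St}.

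\subsection{Structure of the paper}
Section~\ref{S2} contains the assumptions and Section~\ref{S3} the response theorems. Section~\ref{S4} proves the regularity theorem behind the annealed results. Section~\ref{S5} treats the moments. Examples and counterexamples are in Section~\ref{S6}.

\section{The equivariant measures}\label{S2}
Let $\Omega$ be a closed Riemannian manifold, $I=[-\ep_0,\ep_0]$, and $(\sigma_\ep)_{\ep\in I}$ a $C^\infty$ family of diffeomorphisms of $\Omega$. Fix an integer $r\ge1$ and Banach spaces $\B_r\subset\dots\subset\B_0$ with $\|\cdot\|_i\le\|\cdot\|_{i+1}$. Fix $\psi\in\B_0'$ and $u\in\B_r$ with $\psi(u)=1$. Let $\cL_{\om,\ep}$ be operators bounded on each $\B_i$, and write $\cL^n_{\om,\ep}=\cL_{\sigma_\ep^{n-1}\om,\ep}\cdots\cL_{\om,\ep}$. We assume throughout:
\begin{enumerate}
\item[(H1)] $\psi\circ\cL_{\om,\ep}=\psi$;
\item[(H2)] for $i,k\ge0$ with $i+k\le r$ and $v\in\B_{i+k}$, the map $(\om,\ep)\mapsto\cL_{\om,\ep}v\in\B_i$ is $C^k$;
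\item[(H3)] $\|\cL^n_{\om,\ep}v\|_i\le Ce^{-\lambda n}\|v\|_i$ for all $i,n,\om,\ep$ and all $v\in\B_i\cap\ker\psi$.
\end{enumerate}
An \emph{observable} is a family of operators $\Phi_{\om,\ep}$ that is $C^r$ as a map into $\mathrm{Hom}(\B_i,\B_i)$ for each $i$. In applications $\cL_{\om,\ep}$ is the transfer operator of $T_{\om,\ep}$, $\psi$ is total mass, and $\Phi_{\om,\ep}$ is multiplication by a smooth function.

We write $a\lesssim b$ for $a\le C(n+1)^Cb$ with $C$ independent of $n$. Derivatives are taken in a fixed finite atlas. Set $g_0=u$ and
\[
g_n(\om_0,\dots,\om_{n-1},\ep)=\cL_{\om_{n-1},\ep}\cdots\cL_{\om_1,\ep}(\cL_{\om_0,\ep}u-u),\qquad n\ge1 .
\]

\begin{lemma}\label{L1}
For $0\le k\le r$ the map $g_n$ is $C^k$ into $\B_{r-k}$. At points with $\om_j=\sigma_\ep^j\om_0$ for all $j$, its derivatives of order $k$ have norm $\lesssim e^{-\lambda n}$ in that space. Moreover,
\begin{equation}\label{series}
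h_{\om,\ep}:=\lim_{n\to\infty}\cL^n_{\sigma_\ep^{-n}\om,\ep}u=\sum_{n\ge0}g_n(\sigma_\ep^{-n}\om,\dots,\sigma_\ep^{-1}\om,\ep)
\end{equation}
converges uniformly in $\B_r$. It is the only bounded family with $\psi(h_{\om,\ep})=1$ and $\cL_{\om,\ep}h_{\om,\ep}=h_{\sigma_\ep\om,\ep}$.
\end{lemma}
\begin{proof}
By (H2) and the Banach--Steinhaus theorem, the derivatives of order $k$ of $\cL_{\om,\ep}$ are uniformly bounded, strongly continuous operators $\B_{i+k}\to\B_i$. So the Leibniz rule applies. A derivative of order $k$ of $g_n$ is a sum of at most $n^k$ products, each with at most $k$ differentiated factors. The other factors form at most $k+1$ blocks of total length at least $n-k-1$. By (H1) each block acts on $\ker\psi$, and along an orbit (H3) applies to it. This gives the bound. The series telescopes, and uniqueness follows from (H3).
\end{proof}

\section{Linear and higher order response}\label{S3}
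\subsection{Quenched response}
Let $\PP_0$ be any $\sigma$-invariant probability measure. The limit $\chi(\om)=\lim\frac1n\ln^+\|D\sigma^{-n}(\om)\|$ exists $\PP_0$-a.e.\ and is invariant.

\begin{theorem}\label{TQ}
For $\PP_0$-a.e.\ $\om$ the following hold in $\B_0$.
\begin{enumerate}
\item[(a)] If $\chi(\om)<\lambda$, then $\ep\mapsto h_{\om,\ep}$ is differentiable at $0$, with derivative
\[
\Gamma_\om=\sum_{j\ge0}\cL^j_{\sigma^{-j}\om,0}\,D_{\om,j}\,h_{\sigma^{-j-1}\om,0},\qquad D_{\om,j}=\partial_\ep\cL_{\sigma_\ep^{-j-1}\om,\ep}\big|_{\ep=0}.
\]
\item[(b)] If $0<\beta\le r$ and $\beta\chi(\om)<\lambda$, then $h_{\om,\ep}$ is a polynomial in $\ep$ up to an error $O(|\ep|^\beta)$.
\end{enumerate}
With $c_-$ in place of $\chi(\om)$, both statements hold for every $\om$, with uniform constants.
\end{theorem}
\begin{proof}
We claim that for a.e.\ $\om$ and each $\gamma>\chi(\om)$ there are $C,\rho>0$ such that
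\begin{equation}\label{orbit}
\|\partial_\ep^k\sigma_\ep^{-j}\om\|\le Ce^{k\gamma j}\qquad\text{for }1\le k\le r,\ j\ge0,\ |\ep|\le\rho e^{-\gamma j}.
\end{equation}
The functions $\frac1L\ln^+\|D\sigma^{-L}\|$ tend to $\chi$ in $L^1$. Hence so do their Birkhoff limits under $\sigma^{-L}$, and a subsequence converges a.e. So for a.e.\ $\om$ we can fix $L$ for which this Birkhoff limit is less than $\gamma$. Put
\[
W_i=\prod_{l<i}\sup\{\max(1,\|D\sigma_\ep^{-L}(\om')\|):|\ep|\le\delta,\ d(\om',\sigma^{-lL}\om)\le\delta\}.
\]
For small $\delta$ we have $W_i\le Ce^{\gamma'iL}$ with some $\gamma'<\gamma$.

Let $z_i(\ep)=\sigma_\ep^{-iL}\om$. In normal coordinates centered at these points, $z_{i+1}^{(k)}$ equals $D\sigma_\ep^{-L}z_i^{(k)}$ plus a polynomial in the lower derivatives of $z_i$, with bounded coefficients and total order at most $k$. Since $W_i$ is nondecreasing, induction on $k$ gives $\|z_i^{(k)}(\ep)\|\le C(i+1)^{2k-1}W_i^k$, provided $|\ep|\le\delta$ and $d(z_l(\ep),z_l(0))\le\delta$ for $l<i$. By the case $k=1$ and induction on $i$, this proviso holds for $|\ep|\le\rho e^{-\gamma iL}$ if $\rho$ is small. This proves \eqref{orbit}. If $\gamma>c_-$, all choices can be made independently of $\om$.

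Let $a_n(\ep)$ be the $n$-th term of \eqref{series}. Lemma~\ref{L1} and \eqref{orbit} give
\[
\|a_n(\ep)\|_0\lesssim e^{-\lambda n}\quad(\ep\in I),\qquad
\|a_n^{(k)}(\ep)\|_0\lesssim e^{(k\gamma-\lambda)n}\quad(|\ep|\le\rho e^{-\gamma n},\ k\le r).
\]
Choose $\gamma$ with $\beta\gamma<\lambda$, and put $k=\lceil\beta\rceil$ and $t=|\ep|e^{\gamma n}$. The difference between $a_n$ and its Taylor polynomial of degree $k-1$ at $0$ is $\lesssim e^{-\lambda n}t^k$ if $t\le\rho$, and $\lesssim e^{-\lambda n}t^{k-1}$ otherwise. In both cases it is $\lesssim e^{(\beta\gamma-\lambda)n}|\ep|^\beta$. These bounds and the Taylor coefficients are summable in $n$, which proves (b).

For $\beta=1$ the same bound and dominated convergence allow us to differentiate \eqref{series} termwise at $0$. The derivative of the $n$-th partial sum is $\sum_{j<n}\cL^j_{\sigma^{-j}\om,0}D_{\om,j}\cL^{n-j-1}_{\sigma^{-n}\om,0}u$. Its $j$-th term is $O(e^{(\gamma-\lambda)j})$ uniformly in $n$. Letting $n\to\infty$ gives (a).
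\end{proof}

\begin{remark}
The uniform form of (a) also holds in the setting of \cite[Theorem 3]{DH}, where decay is assumed only in the weakest space. There one has
\[
h_{\om,\ep}-h_{\om,0}=\sum_{j\ge0}\cL^j_{\sigma_\ep^{-j}\om,\ep}(\cL_{\sigma_\ep^{-j-1}\om,\ep}-\cL_{\sigma^{-j-1}\om,0})h_{\sigma^{-j-1}\om,0},\qquad d(\sigma_\ep^{-j}\om,\sigma^{-j}\om)\le Ce^{cj}|\ep|.
\]
Suppose that $\cL_{\om,\ep}$ is Lipschitz and differentiable in $(\om,\ep)$ as an operator between their two stronger spaces. After division by $\ep$, the $j$-th term converges and is $O(e^{(c-\lambda)j})$. So $c<\lambda$ suffices, with no uniform bound on $D_{\om,j}$.
\end{remark}

\subsection{Annealed response}
Fix a continuous $D\sigma$-invariant splitting $T\Omega=E^{cs}\oplus E^u$ such that either $E^u=\{0\}$, or
\begin{equation}\label{dom}
\|(D\sigma^L|_{E^u})^{-1}\|\,\max(1,\|D\sigma^L|_{E^{cs}}\|)\le\tfrac14
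\end{equation}
at every point for some $L$. Such a splitting persists and varies continuously under $C^1$-small perturbations, and the rates \eqref{rates} are upper semicontinuous. A \emph{$u$-Gibbs state} is an invariant probability measure with absolutely continuous conditional measures on the leaves tangent to $E^u$ \cite{PS}. Smooth invariant measures are $u$-Gibbs states. If $E^u=\{0\}$, every invariant probability measure is one.

Let $J\subset I$ be a set of small parameters that contains $0$ and accumulates there. For $\ep\in J$ let $\PP_\ep$ be a $u$-Gibbs state of $\sigma_\ep$. For an observable $\Phi$ put
\[
R(\ep)=\int\psi(\Phi_{\om,\ep}h_{\om,\ep})\,d\PP_\ep(\om),
\]
which in applications is $\int\Phi\,d\mu_\ep$. We say that \emph{the base responds on $C^s$} if $\ep\mapsto\PP_\ep(\varphi)$ has a derivative $\PP_0'(\varphi)$ at $0$ for each $\varphi\in C^s(\Omega)$.

\begin{theorem}\label{TA}
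\begin{enumerate}
\item[(a)] For each $0<\beta<\min(r,\beta_*)$ there are $\ep_1>0$ and $G\in C^\beta(\Omega\times[-\ep_1,\ep_1])$, independent of the choice of $\PP_\ep$, such that $R(\ep)=\PP_\ep(G(\cdot,\ep))$ for $|\ep|\le\ep_1$. In particular, if $\PP_\ep$ has a density that is smooth in $(\om,\ep)$, then $R$ is $C^\beta$ near $0$.
\item[(b)] If the base responds on $C^s$ and $\max(1,s)<\min(r,\beta_*)$, then $R$ is differentiable at $0$. With $\varphi_n(\om,\ep)=\psi(\Phi_{\om,\ep}\cL^n_{\sigma_\ep^{-n}\om,\ep}u)$,
\[
R'(0)=\lim_{n\to\infty}\big[\PP_0(\partial_\ep\varphi_n(\cdot,0))+\PP_0'(\varphi_n(\cdot,0))\big].
\]
\item[(c)] Suppose that $c_+=0$ and the base responds on $C^\infty$. There is $r_0$, depending only on $(\PP_\ep)$, such that the conclusion of (b) holds for all $r\ge r_0$ and all $\lambda>0$.
\end{enumerate}
\end{theorem}
\begin{proof}
We use Theorem~\ref{TR} below. By Lemma~\ref{L1} and the invariance of $\PP_\ep$,
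\begin{equation}\label{form}
R(\ep)=\sum_{n\ge0}\int F_n(\om,\sigma_\ep\om,\dots,\sigma_\ep^n\om,\ep)\,d\PP_\ep(\om),
\end{equation}
where $F_n=\psi(\Phi_{\om_n,\ep}g_n)$ is $C^r$ and its derivatives of order at most $r$ are $\lesssim e^{-\lambda n}$ along orbits.

We may assume that $\beta$ is not an integer. Choose $\gamma_\pm>c_\pm$ so that $\gamma=(\gamma_+^{-1}+\gamma_-^{-1})^{-1}$ satisfies $\beta\gamma<\lambda$. We turn the parameter into a central coordinate. On $X=\Omega\times(\R/2\pi\mathbb Z)$ let
\[
f(\om,t)=(\sigma_{\kappa\sin t}\,\om,t).
\]
For small $\kappa>0$ this map is $C^1$-close to $\sigma\times\mathrm{id}$. So it has a splitting close to $(E^{cs}\oplus\R)\oplus E^u$, with rates less than $\gamma_\pm$. Since $t$ is preserved, its unstable leaves are those of the maps $\sigma_{\kappa\sin t}$. Thus $\PP_\ep\otimes\delta_t$ is a $u$-Gibbs state of $f$ when $\ep=\kappa\sin t$.

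Apply Theorem~\ref{TR} to $F_n(\om_0,\dots,\om_n,\kappa\sin t_0)$. It gives functions $G_n$ with $\|G_n\|_{C^\beta}\lesssim e^{(\beta\gamma-\lambda)n}$. Summing them and substituting $t=\arcsin(\ep/\kappa)$ for $|\ep|\le\kappa/2$ proves (a).

For (b), take $\beta>\max(1,s)$ and write
\[
R(\ep)-R(0)=\PP_\ep\big(G(\cdot,\ep)-G(\cdot,0)\big)+(\PP_\ep-\PP_0)(G(\cdot,0)).
\]
Since $G$ is $C^1$ and $\PP_\ep\to\PP_0$ weakly, $R'(0)=\PP_0(\partial_\ep G(\cdot,0))+\PP_0'(G(\cdot,0))$. This expression is continuous in $G\in C^\beta$, because $\PP_0'$ is bounded on $C^s$ by Banach--Steinhaus. The partial sums of \eqref{form} equal $\PP_\ep(\varphi_n(\cdot,\ep))$, so the formula follows.

For (c), apply Banach--Steinhaus in the Fr\'echet space $C^\infty(\Omega)$. The functionals $(\PP_\ep-\PP_0)/\ep$ are uniformly bounded on $C^s$ for some integer $s\ge1$. By density the base responds on $C^s$. As $\beta_*=\infty$, we can take $r_0=s+1$.
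\end{proof}

\section{Regularity of averages along orbits}\label{S4}
Let $f$ be a $C^\infty$ diffeomorphism of a closed manifold $X$ of dimension $d$. Let $E^{cs}\oplus E^u$ be a splitting for $f$ as in \eqref{dom}, possibly with $E^u=\{0\}$, and let $c_\pm(f)$ be its rates. For $F\in C^r(X^{n+1})$, let $[F]$ be the supremum of the absolute values of its partial derivatives of order $0,\dots,r$ at the points $(z,fz,\dots,f^nz)$.

\begin{theorem}\label{TR}
Let $\gamma_\pm>c_\pm(f)$ and $\gamma=(\gamma_+^{-1}+\gamma_-^{-1})^{-1}$, and let $\beta\in(0,r)$ be a non-integer. For every $n$ and $F\in C^r(X^{n+1})$ there is $G$ with $\|G\|_{C^\beta(X)}\lesssim e^{\beta\gamma n}[F]$ such that
\[
\int F(z,fz,\dots,f^nz)\,d\PP(z)=\int G\,d\PP\qquad\text{for every $u$-Gibbs state }\PP.
\]
\end{theorem}

The proof has three steps. We move the origin of time into the orbit segment, we show that the result is regular in a cone of frequencies, and we remove the other frequencies using invariance. Frequency cones and the contraction used in the last step come from the theory of anisotropic spaces \cite{BT,FRS}. Prescribing the unstable coordinate at the end of an orbit segment is also a classical device, see \cite{Rugh}.

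Put $m=\lfloor\gamma n/\gamma_-\rfloor$, $N=n-m$ and $\Lambda=e^{\gamma n}$. Then $e^{\gamma_-m}\le\Lambda$ and $e^{\gamma_+N}\le C\Lambda$. By invariance, the integral in the theorem is $\PP(\tilde F)$, where
\[
\tilde F(z)=F(f^{-m}z,\dots,f^Nz).
\]
The recursion used for \eqref{orbit} gives
\begin{equation}\label{past}
\|D^kf^{-j}\|_\infty\le C_k\Lambda^k\qquad(0\le j\le m,\ k\ge1).
\end{equation}
If $E^u=\{0\}$, the same bound holds for $f^j$ with $0\le j\le N$. Then $\|\tilde F\|_{C^k}\lesssim\Lambda^k[F]$ for $0\le k\le r$, and $G=\tilde F$ works by interpolation. From now on $E^u\ne\{0\}$.

Fix $L$ so large that, for all planes $H$ and $E$ close enough to $E^u$ and $E^{cs}$ at a common point,
\begin{equation}\label{cones}
\|Df^L|_E\|\le e^{\gamma_+L},\qquad\|Df^L|_E\|\,\|(Df^L|_H)^{-1}\|\le\tfrac12.
\end{equation}
Cover $X$ by finitely many small charts $U_a$ with coordinates $(x,y)$, whose horizontal planes $\{dy=0\}$ and vertical planes $\{dx=0\}$ are very close to $E^u$ and $E^{cs}$. By domination, forward images of horizontal planes stay close to $E^u$, and backward images of vertical planes stay close to $E^{cs}$. We may thus assume that these images satisfy \eqref{cones}. We may also assume that in every chart they, as well as $E^u$ and $E^{cs}$, have slope at most $1/4$ over the corresponding coordinate plane.

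Take a smooth partition of unity $\rho_a\in C_c^\infty(U_a)$, and $\rho_a'\in C_c^\infty(U_a)$ equal to $1$ near $\operatorname{supp}\rho_a$. Let $\zeta=(\xi,\eta)$ be dual to $(x,y)$. Let $\vartheta(\zeta)\in[0,1]$ be smooth and even. For $|\zeta|\ge1$ we require it to be homogeneous of degree $0$, equal to $0$ if $|\eta|\le|\xi|$, and equal to $1$ if $|\eta|\ge2|\xi|$. Define
\[
Ag=\sum_a\rho_a'\,\vartheta(D)(\rho_ag),\qquad B=1-A,
\]
where $\vartheta(D)$ is the Fourier multiplier in the chart $U_a$.

\begin{lemma}\label{L2}
$\|A\tilde F\|_{C^\beta}\lesssim\Lambda^\beta[F]$.
\end{lemma}
\begin{proof}
It suffices to bound $\vartheta(D)g$ in the chart $U_a$, where $g=\rho_a\cdot(\rho_b\circ f^N)\cdot\tilde F$. On $U_a\cap f^{-N}U_b$ let $\Theta$ be the $x$-coordinate of $f^N$ in $U_b$. By the choice of charts, $\partial_x\Theta$ is invertible and $v=-(\partial_x\Theta)^{-1}\partial_y\Theta$ has norm at most $1/4$. Let $v_i$ be the columns of $v$. The vector fields $Z_i=\partial_{y_i}+v_i\cdot\partial_x$ are the fields $\partial_{y_i}$ of the local coordinates $(\Theta,y)$. In particular $\operatorname{div}Z_i=-Z_i\ln|\det\partial_x\Theta|$.

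\emph{Step 1: derivatives along level sets of $\Theta$.} We show that for $|\alpha|\le r$,
\begin{equation}\label{leaf}
|Z^\alpha g|\lesssim\Lambda^{|\alpha|}[F],\qquad|Z^\alpha v|\lesssim\Lambda^{|\alpha|},\qquad|Z^\alpha\operatorname{div}Z_i|\lesssim\Lambda^{|\alpha|+1}.
\end{equation}
Fix a point $z$. For $0\le j\le N$, let $H_j$ be the image at $f^jz$ of the horizontal plane at $z$, and $E_j$ the image at $f^jz$ of the vertical plane at $f^Nz$. These planes are uniformly transverse. Choose uniformly smooth coordinates centered at $f^jz$ with axes tangent to $H_j$ and $E_j$. For $j=0$ use the chart $U_a$, translated and sheared in the $x$-direction. In these coordinates $Df(f^jz)=\mathrm{diag}(A_j,C_j)$.

Put $w_j=\prod_{l<\lfloor j/L\rfloor}\|Df^L|_{E_{lL}}\|$. By \eqref{cones}, for $i\le j\le N$,
\begin{equation}\label{weights}
\|C_{j-1}\cdots C_i\|\le C\frac{w_j}{w_i},\qquad
\|(A_{j-1}\cdots A_i)^{-1}\|\le C2^{-(j-i)/L}\frac{w_i}{w_j},\qquad
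\sum_{l\le N}w_l\le C\Lambda.
\end{equation}
Parametrize the level set of $\Theta$ through $z$ by $y$, and let $z_j(y)=(x_j(y),y_j(y))$ be its $j$-th image. Then $y_0(y)=y$, and $x_N$ is a uniformly smooth function of $y_N$ with zero derivative at $0$. We claim that at $y=0$,
\begin{equation}\label{jets}
\|z_j^{(k)}\|\le C_kw_j\Lambda^{k-1}\qquad(k\ge1).
\end{equation}
For $k=1$ we have $x_j'=0$ and $y_j'=C_{j-1}\cdots C_0$. For $k\ge2$, the chain rule and induction give
\[
x_{j+1}^{(k)}=A_jx_j^{(k)}+O(w_j^2\Lambda^{k-2}),\qquad y_{j+1}^{(k)}=C_jy_j^{(k)}+O(w_j^2\Lambda^{k-2}),
\]
with $y_0^{(k)}=0$ and $x_N^{(k)}=O(w_N^2\Lambda^{k-2})$. Solve the second recursion forwards and the first backwards. By \eqref{weights}, both solutions are bounded by $C\sum_i(w_j/w_i)w_i^2\Lambda^{k-2}\le Cw_j\Lambda^{k-1}$. This proves \eqref{jets}. Since $w_0=1$ and $w_j\le C\Lambda$, the first two bounds in \eqref{leaf} follow from \eqref{jets}, \eqref{past} and the chain rule.

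For the third bound, write the $j$-th image of the horizontal plane at $z_0(y)$ as the graph of a linear map $S_j(y)$. Then $S_0\equiv0$, $S_j(0)=0$, and $S_{j+1}$ is a uniformly smooth function of $(z_j,S_j)$. By induction on $k$, at $y=0$,
\[
S_{j+1}^{(k)}=C_jS_j^{(k)}A_j^{-1}+O(\Lambda^k),
\]
and hence $\|S_j^{(k)}\|\le C\Lambda^k$ by \eqref{weights}. Now $\ln|\det\partial_x\Theta|$ is a sum of $N+1$ uniformly smooth functions of $(z_j,S_j)$, $0\le j\le N$. So its derivatives of order $k$ in $y$ are $\lesssim\Lambda^k$, which completes the proof of \eqref{leaf}.

\emph{Step 2: integration by parts.} Let $\vartheta=\sum_{l\ge0}\vartheta_l$ be the Littlewood--Paley decomposition, with $\vartheta_l$ supported in $|\zeta|\asymp2^l$ for $l\ge1$. We have
\[
\vartheta_l(D)g(z)=(2\pi)^{-d}\iint e^{i(z-z')\cdot\zeta}\vartheta_l(\zeta)g(z')\,dz'\,d\zeta,\qquad\|\vartheta_l(D)g\|_\infty\le C[F].
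\]
Put $p_k=Z_k(z'\cdot\zeta)=\eta_k+v_k(z')\cdot\xi$. For $l\ge2$, on the support of $\vartheta_l$ we have $|p|\ge|\eta|-|\xi|/4\ge|\zeta|/2$. The operator $i|p|^{-2}\sum_kp_kZ_k$ fixes $e^{-iz'\cdot\zeta}$. Integrating by parts $r$ times with it replaces $g(z')$ by an amplitude $g_r(z',\zeta)$ that is homogeneous of degree $-r$ in $\zeta$. By \eqref{leaf},
\[
|\partial_\zeta^\alpha g_r|\lesssim\Lambda^r[F]\,|\zeta|^{-r-|\alpha|}\qquad\text{for each }\alpha.
\]
So the integral in $\zeta$ is $\lesssim(\Lambda2^{-l})^r[F]\,2^{ld}(1+2^l|z-z'|)^{-d-1}$. Integrating in $z'$, we obtain
\[
\|\vartheta_l(D)g\|_\infty\lesssim\min\big(1,(\Lambda2^{-l})^r\big)[F]\le2^{-l\beta}\Lambda^\beta[F].
\]
The Littlewood--Paley characterization of $C^\beta$ finishes the proof.
\end{proof}

\begin{lemma}\label{L3}
There is a continuous operator $S\colon C^0(X)\to C^\infty(X)$ such that $\PP(g)=\PP(Ag+Sg)$ for every H\"older function $g$ and every $u$-Gibbs state $\PP$.
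\end{lemma}
\begin{proof}
Locally, $\PP$ is an average of measures on unstable plaques, with densities $\varrho$ satisfying $\varrho(z)/\varrho(z')=\prod_{j\ge1}J^u(f^{-j}z')/J^u(f^{-j}z)$, where $J^u$ is the unstable Jacobian \cite{PS}. Since $f$ is $C^\infty$, the plaques and densities are uniformly $C^\infty$. The plaques have slope at most $1/4$. By non-stationary phase, the Fourier transform of $\rho_a'\PP$ decays rapidly in $\{|\eta|\le2|\xi|\}$. Thus $B^*\PP$ is smooth, and for each Sobolev space $H^{-p}$,
\begin{equation}\label{wf}
|\PP(Bg)|\le C_{p,\PP}\|g\|_{H^{-p}}.
\end{equation}

We use the standard pseudodifferential calculus \cite[Section 18.1]{Ho}. The operators $A$ and $B$ have order $0$. Their microsupports $\mathcal C_A$ and $\mathcal C_B$ are closed cones of nonzero covectors, disjoint from the annihilators $(E^{cs})^\perp$ and $(E^u)^\perp$ respectively. By \eqref{dom}, the maps $(Df^\ell)^T$ expand $\mathcal C_B$ and push it towards $(E^{cs})^\perp$ as $\ell\to\infty$. Fix $\ell$ such that
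\[
(Df^\ell)^T\mathcal C_B\cap\mathcal C_A=\emptyset,\qquad|(Df^\ell)^T\zeta|\ge2|\zeta|\quad(\zeta\in\mathcal C_B),
\]
and put $Ug=g\circ f^\ell$. By the first property, $U^{-1}AU$ and $B$ have disjoint microsupports. Hence $AUB$ is smoothing.

Let $\Delta\ge0$ be the Laplacian and $\mathcal J=(1+\Delta)^{1/2}$, so that $\|g\|_{H^{-p}}=\|\mathcal J^{-p}g\|_{L^2}$. The operator $(U^{-1}\mathcal J^{-p}U)B\mathcal J^p$ has order $0$. By the second property, its principal symbol is bounded by $2^{-p}$. So on $L^2$ it is the sum of a compact operator and an operator of norm at most $2^{1-p}$. Fix $p$ with $2^{1-p}\|U\|_{L^2}\le1/4$. Then on $H^{-p}$, $UB$ is the sum of a compact operator and an operator of norm at most $1/4$. If $\Pi$ is the orthogonal projection onto sufficiently many eigenfunctions of $\Delta$, it follows that
\[
Q:=UB(1-\Pi)\qquad\text{satisfies}\qquad\|Q\|_{H^{-p}}\le\tfrac12.
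\]

Let $A_1=A+B\Pi$. All these operators preserve H\"older functions, and invariance gives $\PP(g)=\PP(A_1g)+\PP(Qg)$. By invariance and \eqref{wf}, $\PP(Q^kg)=\PP(B(1-\Pi)Q^{k-1}g)\to0$. Therefore $\PP(g)=\sum_{k\ge0}\PP(A_1Q^kg)$. The operator $A_1Q$ maps $H^{-p}$ continuously into $C^\infty$. So we can take $S=B\Pi+A_1Q(1-Q)^{-1}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{TR}]
Take $G=A\tilde F+S\tilde F$. Apply Lemmas~\ref{L2} and~\ref{L3}, using $\|\tilde F\|_\infty\le[F]$.
\end{proof}

\section{Differentiability of the asymptotic moments}\label{S5}
Let $K_{\om,\ep}(v,v')=\psi(v')\Phi_{\om,\ep}v-\psi(\Phi_{\om,\ep}v)v'$. This bilinear map takes values in $\ker\psi$. Define
\[
\Sigma_\ep^2=\sum_{l\ge0}(2-\delta_{l,0})\int\psi\big(\Phi_{\sigma_\ep^l\om,\ep}\,\cL^l_{\om,\ep}K_{\om,\ep}(h_{\om,\ep},h_{\om,\ep})\big)\,d\PP_\ep(\om).
\]
For transfer operators over an ergodic base, this is the Green--Kubo formula for the variance in the quenched central limit theorem. The asymptotic moments are then $(k-1)!!\,(\Sigma_\ep^2)^{k/2}$ for even $k$ and $0$ for odd $k$, see \cite[Section 5]{DH}. They are polynomials in $\Sigma_\ep^2$, so they inherit its regularity.

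\begin{theorem}\label{TV}
The regularity and differentiability assertions of Theorem~\ref{TA} hold for $\Sigma^2_\ep$ in place of $R(\ep)$, under the same assumptions.
\end{theorem}
\begin{proof}
Expand both copies of $h_{\om,\ep}$ by \eqref{series}, with indices $a$ and $b$. The term with indices $(a,b,l)$ is a $C^r$ function of $\ep$ and of $n+1$ consecutive points of the orbit, where $n=\max(a,b)+l$. The map $K$ and its derivatives take values in $\ker\psi$. So the proof of Lemma~\ref{L1} shows that, along orbits, the derivatives of this term of order at most $r$ are $\lesssim e^{-\lambda(a+b+l)}\le e^{-\lambda n}$. At most $(n+1)^2$ triples correspond to each $n$. Thus $\Sigma_\ep^2$ has the form \eqref{form}, which is all that those assertions used.
\end{proof}

\section{Examples and optimality}\label{S6}
\subsection{The fiber maps}
Let $T_{\om,\ep}$ be a $C^\infty$ family of uniformly expanding maps of a closed connected manifold $M$. For every $r$, (H1)--(H3) hold with $\B_i=C^{i+1}(M)$ and some $\lambda>0$. Indeed, (H2) follows from the formula for the transfer operator in terms of inverse branches. Condition (H3) follows from loss of memory in the Lipschitz norm \cite[Section 6.1]{DH} and the Lasota--Yorke inequalities in $C^k$.

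For a $C^\infty$ family in a sufficiently small neighborhood of a transitive Anosov map, one takes the spaces $\B_i=\B^{1+i,r+1-i}$ of \cite{GL}. Here (H3) is verified in \cite[Section 6.1]{DH}. Condition (H2) holds because smooth functions are dense, and a derivative of order $k$ of $\cL_{\om,\ep}$ is $\cL_{\om,\ep}$ composed with a differential operator of order $k$.

For the counterexamples we need fiber maps with an exactly prescribed rate.

\begin{lemma}\label{L4}
Let $r\ge1$, $\lambda>0$ and $\theta=e^{-\lambda}$. There are $q\in C^\infty(\R/\mathbb Z)$ with $\int q=0$ and $\int q^2=1$, and a $C^\infty$ family $(T_a)_{|a|\le a_0}$ of expanding circle maps, whose transfer operators satisfy
\[
\cL_a1=1+aq,\qquad\cL_aq=\theta q,\qquad\|\cL_{a_n}\cdots\cL_{a_1}v\|_{C^k}\le C\theta^n\|v\|_{C^k}
\]
for $1\le k\le r+1$, all $a_1,\dots,a_n$, and all $v$ with $\int v=0$.
\end{lemma}
\begin{proof}
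By smoothing a square wave, choose $q$ with $q(x+\frac12)=-q(x)$, $\int q^2=1$ and $\theta\|q\|_\infty^2<1$. Let $Q$ be its primitive with $Q(x+\frac12)=-Q(x)$. For a large even integer $d$ put
\[
\Xi(y,w)=\frac1d\sum_{i=0}^{d-1}Q\big(y+\tfrac id+w\,q(y+\tfrac id)\big).
\]
This function is $1/d$-periodic in $y$, and its derivatives are bounded uniformly in $d$. Also $\Xi(y,0)=0$, and $\partial_w\Xi(\cdot,0)=1+O(1/d)$ in every $C^k$ norm. Let $y(x)=(x+aQ(x))/d$. By the implicit function theorem, $\Xi(y(x),w(x))=\theta Q(x)/d$ has a $1$-periodic solution $w$, smooth in $(x,a)$, with $d\cdot w=\theta Q+O(1/d)$ in every $C^k$ norm.

Set $Y(x)=y(x)+w(x)q(y(x))$. Then $Y(x+d)=Y(x)+1$, and in every $C^k$ norm
\begin{equation}\label{Y}
d\cdot Y'(x)=1+aq(x)+\theta q(x)q(x/d)+O(1/d).
\end{equation}
For small $a_0$ and large $d$ we get $0<Y'<1$. So $T_a=Y^{-1}$ defines an expanding circle map, with $\cL_av(x)=\sum_{i=0}^{d-1}Y'(x+i)v(Y(x+i))$. By construction,
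\[
\sum_iY(x+i)=x+aQ(x)+\tfrac{d-1}2,\qquad\sum_iQ(Y(x+i))=\theta Q(x).
\]
Differentiating gives the two identities.

Next, $v(Y(\cdot+i))-v(i/d)=O(\|v\|_{C^k}/d)$ in $C^k[0,1]$. With \eqref{Y} and Riemann sums, this gives
\[
\cL_av=(1+aq)\textstyle\int v+\theta q\int vq+O(\|v\|_{C^k}/d)\quad\text{in }C^k.
\]
Split the functions of mean zero as $\R q\oplus q^\perp$. There $\cL_a$ is triangular, with diagonal blocks $\theta$ and $O(1/d)$. For large $d$ the second block has norm at most $\theta/2$, and the estimate follows.
\end{proof}

For a small smooth function $g\colon\Omega\to\R$, take $T_{\om,\ep}=T_{g(\om)}$. Then (H1)--(H3) hold with the prescribed $\lambda$, and
\begin{equation}\label{explicit}
h_{\om,\ep}=1+q\sum_{n\ge1}\theta^{n-1}g(\sigma_\ep^{-n}\om)\ge\tfrac12.
\end{equation}

\subsection{The base maps}
Let $\sigma$ be a rapidly mixing $C^\infty$ Anosov element of a standard abelian Anosov action, with a unique SRB measure. Dolgopyat proved that for any $C^\infty$ family through $\sigma$ and any choice of $u$-Gibbs states, the base responds on $C^\infty$ (\cite[Theorem 1]{Dol}; see also \cite[Theorem 3.2]{Ba}). This covers time-one maps of rapidly mixing Anosov flows and rapidly mixing toral extensions of Anosov maps. The center is isometric, so $c_+=0$. By Theorems~\ref{TA}(c) and~\ref{TV}, \emph{over such a base, every $C^\infty$ family of expanding fiber maps has annealed linear response and differentiable variance for smooth observables}.

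If all $\sigma_\ep$ preserve a fixed volume, no mixing is needed. When $c_+=0$, both $R$ and $\Sigma^2$ are then $C^k$ near $0$ for each $k<r$. For example, $\sigma$ can be any toral automorphism, or the time-one map of any conservative Anosov flow.

\subsection{Optimality of the thresholds}
\begin{theorem}\label{TS}
Fix $r\ge1$. There are examples satisfying (H1)--(H3), with $C^\infty$ expanding circle maps independent of $\ep$ in the fibers, that have the following properties.
\begin{enumerate}
\item[(a)] Given $\beta>0$: the $\sigma_\ep$ are area preserving Anosov maps with $\chi\equiv c_-$ and $\lambda=\beta c_-$, and for no $\om$ is $\int q\,h_{\om,\ep}\,dx$ a polynomial in $\ep$ up to $o(|\ep|^\beta)$.
\item[(b)] Given $\lambda,c_+,c_->0$: all $\sigma_\ep$ preserve the same smooth volume and are ergodic, $\sigma$ has rates $c_\pm$ with $E^u=\{0\}$, and $\mu_\ep$ is the unique physical measure of $\tau_\ep$. For some $\Phi\in C^\infty(\Omega\times M)$, the function $\int\Phi\,d\mu_\ep$ is not a polynomial in $\ep$ up to $O(|\ep|^{\beta_*})$.
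\end{enumerate}
In particular, quenched linear response fails in (a) if $\lambda\le\chi$, and annealed linear response fails in (b) if $\beta_*\le1$.
\end{theorem}

In (a) the Anosov splitting has $c_+=0$. So for $r\ge2$ and $\beta\le1$, annealed linear response holds while quenched linear response fails everywhere.

\begin{proof}[Proof of (a)]
Take $P\in SL_2(\mathbb Z)$ with an eigenvalue $\kappa>1$ and a corresponding eigenvector $v=(1,v_2)$. On $\mathbb T^2$ put $\sigma_\ep^{-1}\om=P\om+\ep(\kappa-1)v$. Then $\sigma_\ep^{-n}\om=P^n\om+\ep(\kappa^n-1)v$. Take $\theta=\kappa^{-\beta}$, and let $g$ be a small multiple of $\cos2\pi\om_1$. By \eqref{explicit}, $\int q\,h_{\om,\ep}\,dx$ is a multiple of the Weierstrass type function
\[
W(\ep)=\sum_{n\ge1}\theta^n\cos(\phi_n+b_n\ep),\qquad b_n=2\pi(\kappa^n-1),
\]
with phases $\phi_n$ depending on $\om$.

We use the usual argument for lacunary series. Let $k$ be a Schwartz function whose Fourier transform is supported in $(1/\kappa,\kappa)$ and equals $1$ at $1$. Since $b_{n+1}/b_n\ge\kappa$, we have $|\int W(t/b_n)k(t)\,dt|=\theta^n/2$. On the other hand, $W$ is bounded and $k$ annihilates polynomials. An expansion with error $o(|\ep|^\beta)$ would therefore make this integral $o(b_n^{-\beta})=o(\theta^n)$, by dominated convergence.
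\end{proof}

\begin{proof}[Proof of (b)]
The base is a smooth relative of the $T,T^{-1}$ transformation \cite{Ka}. On a set of only polynomially small measure, it contracts one direction at rate $c_-$ and then expands it back at rate $c_+$.

\emph{Step 1: a slow flow.} Start from an irrational linear flow on $Y=\mathbb T^2$. Take a small rectangle with Euclidean coordinates $(y_1,y_2)$ in which its generator is $\partial_{y_1}$. Choose two points on the axis $y_2=0$, with $p_-$ to the left of $p_+$. Let $\varpi$ be smooth, positive off $p_\pm$, and equal to $1$ outside two small discs centered at $p_\pm$. In each disc let it be a nondecreasing function of the distance to the center, equal to the squared distance near the center. Put
\[
H=y_2\varpi,\qquad\mathcal X=\alpha(\partial_2H,-\partial_1H),\qquad\alpha>0.
\]
The field $\mathcal X$ extends to $Y$ as a constant field and generates an area preserving flow $\phi_s$. It vanishes only at $p_\pm$, where $D\mathcal X=0$.

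Since $\partial_2H>0$ off $p_\pm$, the map $(y_1,y_2)\mapsto(y_1,H)$ extends by the identity to a homeomorphism of $Y$. Off $p_\pm$ it is a diffeomorphism that turns $\phi_s$ into a time change of the linear flow, with bounded speed. An invariant probability measure without atoms at $p_\pm$ gives no mass to the non-recurrent line through them. Multiplied by the speed, it becomes a finite invariant measure of the linear flow, so it is unique. Hence the ergodic measures of $\phi_s$ are $\delta_{p_-}$, $\delta_{p_+}$ and area. All have zero Lyapunov exponents; for area, the exponent along the flow and the sum of the exponents both vanish. We fix $\alpha$ so that $\phi_1$ is ergodic, which excludes only countably many values.

Let $y(s)$ be the orbit from $p_-$ to $p_+$. As $s\to\pm\infty$, its distance to $p_\pm$ is $(\alpha|s|)^{-1}+O(s^{-2})$. For $|s|\le n$ we thus have $\|D\mathcal X\|\le C/(1+|s|)$ within distance $1/n$ of $y(s)$. By Gronwall's inequality there is $C_0$, depending only on $\mathcal X$, such that for $n\ge2$ and $m,s\in[0,n]$,
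\begin{equation}\label{shadow}
d(y,y(-m))\le n^{-C_0}\quad\Longrightarrow\quad d(\phi_sy,y(s-m))\le n^{-2}.
\end{equation}
Fix $K>2C_0/\beta_*$. Choose $b\in C^\infty(Y)$ with $0<\int b<c_-$ and
\[
b=c_-+K\alpha\,(y_1-y_1(p_-))\ \text{ near }p_-,\qquad b=-c_++K\alpha\,(y_1-y_1(p_+))\ \text{ near }p_+.
\]
Write $b_n=\int_0^nb\circ\phi_s\,ds$.

\emph{Step 2: the base.} Take a totally real number field of large degree $k+1$. Its ring of integers is a lattice $\mathcal O\subset\R^{k+1}$; put $\mathbb T=\R^{k+1}/\mathcal O$. By Dirichlet's unit theorem, the logarithms of the totally positive units form a lattice $\mathcal U$ in $V=\{(t_0,\dots,t_k):\sum t_i=0\}$. Let $Z$ be the compact quotient of $V\times\mathbb T$ by
\[
(t,w)\sim(t+t',e^{-t'}w),\qquad t'\in\mathcal U,
\]
where $e^{-t'}$ acts coordinatewise. Choose $v\in V$ with $v_0=-1$ and $0<v_i<\min(c_\pm)/\max(c_\pm)$ for $i\ge1$. We take $v$ generic, so that $\ell(v)\ne0$ for every nonzero $\ell$ in the dual lattice of $\mathcal U$. On $\Omega=Y\times Z$ define
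\[
\sigma_\ep(y,t,w)=\big(\phi_1y,\ t+b_1(y)v,\ w+\ep e^{-t_0}\mathbf e\big),\qquad\mathbf e=(1,0,\dots,0).
\]
This is a well defined $C^\infty$ family that preserves the normalized volume $\PP$ given by $dy\,dt\,dw$.

The fields $\partial_y$, $\partial_t$ and $e^{-t_i}\partial_{w_i}$ form a global frame. In it $D\sigma$ is block triangular, with diagonal blocks $D\phi_1$, the identity, and $e^{v_ib_1}$. For an ergodic measure, the Lyapunov exponents are therefore $0$ and $v_i\bar b$, where $\bar b$ is the mean of $b_1$. By Step 1, $\bar b\in[-c_+,c_-]$, and both endpoints occur. The uniform growth rate of a continuous linear cocycle is the supremum of its top exponents over ergodic measures \cite{Sc}. So the rates of $\sigma$ are exactly $c_+$ and $c_-$.

\emph{Step 3: ergodicity.} The factor of $\sigma_\ep$ on $Y\times V/\mathcal U$ does not depend on $\ep$. It is ergodic if none of the functions $e^{2\pi i\ell(v)b_1}$, $\ell\neq0$, is a multiplicative coboundary over $\phi_1$. We arrange this as follows. Let $\tilde b\ge0$ be smooth, nonzero and supported away from $p_\pm$. Then $\tilde b_1$ has positive mean, so it is not a measurable coboundary. By the Moore--Schmidt theorem \cite{MS}, a real function $\varphi$ is a coboundary if $e^{i\kappa\varphi}$ is a multiplicative coboundary for every $\kappa\in\R$. So the $\kappa$ for which $e^{i\kappa\tilde b_1}$ is a coboundary form a proper measurable subgroup of $\R$, which is a null set. Its cosets are null as well. Replacing $b$ by $b+\kappa\tilde b$, for almost any small $\kappa$, makes the factor ergodic.

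Now expand a $\sigma_\ep$-invariant $L^2$ function in characters of $\mathbb T$. The group $\mathcal U$ acts freely on the nontrivial characters, so the coefficient of each of them lies in $L^2(Y\times V)$. Its modulus is invariant under $(y,t)\mapsto(\phi_1y,t+b_1(y)v)$. Almost every orbit of this map tends to infinity, because $\int b>0$. By Poincar\'e recurrence the coefficient vanishes. Hence $\sigma_\ep$ is ergodic.

Take the fiber maps of \eqref{explicit}, with $g$ chosen below. Then $\mu_\ep$ is equivalent to volume. By (H3), a bounded $\tau_\ep$-invariant function is orthogonal to all functions that are uniformly $C^1$ in $x$ and have zero mean on each fiber. So it depends only on $\om$, and is constant. Thus $\mu_\ep$ is ergodic and is the unique physical measure.

\emph{Step 4: the average is a cosine transform.} Let $\rho\ge0$ be a small smooth bump function on $V$, with small support and $\rho(0)>0$. Put $g=\rho(t)\cos(2\pi\sum_iw_i)$ on $Y\times\operatorname{supp}\rho\times\mathbb T$, which injects into $\Omega$, and $g=0$ elsewhere. This is well defined because traces of algebraic integers are integers. Let $\Phi(\om,x)=g(\om)q(x)$. We have
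\[
\sigma_\ep^n(y,t,w)=\big(\phi_ny,\ t+b_n(y)v,\ w+\ep e^{-t_0}S_n(y)\mathbf e\big),\qquad S_n=\sum_{j=0}^{n-1}e^{b_j}.
\]
The frequencies $\pm(e^{-t_i'})_i$, $t'\in\mathcal U$, are pairwise distinct. So \eqref{explicit} and integration in $w$ give, with a constant $C>0$,
\[
R(\ep)=\sum_{n\ge1}\theta^{n-1}\PP(g\cdot g\circ\sigma_\ep^n)
=C\sum_{n\ge1}\theta^n\int_Y\!\int_V\rho(t)\rho(t+b_n(y)v)\cos\big(2\pi\ep e^{-t_0}S_n(y)\big)\,dt\,dy.
\]
All weights are nonnegative. Pushing them forward by $\xi=2\pi e^{-t_0}S_n(y)$, we get $R(\ep)=\int\cos(\ep\xi)\,d\nu(\xi)$ for a finite positive measure $\nu$ on $(0,\infty)$.

Suppose that $R$ is a polynomial up to $O(|\ep|^{\beta_*})$. Its central difference of order $2l>\beta_*$ at $0$ gives $\int(2-2\cos\ep\xi)^l\,d\nu=O(|\ep|^{\beta_*})$. Averaging over $\ep\in[0,1/T]$ yields
\begin{equation}\label{tail}
\nu([T,\infty))=O(T^{-\beta_*}).
\end{equation}

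\emph{Step 5: the tail is larger.} Let $n$ be large. By the intermediate value theorem there is a real $m\in(0,n)$ with $b_n(y(-m))=0$. By the choice of $b$, the number $E=\int_{-m}^0b(y(s))\,ds$ satisfies
\[
E=c_-m+K\ln(1+m)+O(1)=c_+(n-m)+K\ln(1+n-m)+O(1).
\]
Hence $m$ and $n-m$ are comparable to $n$, and $E=\lambda n/\beta_*+K\ln n+O(1)$. By \eqref{shadow}, on the disc of radius $n^{-C_0}$ around $y(-m)$ we have $b_n=O(1/n)$ and $S_n\ge e^{b_{\lfloor m\rfloor}}\ge ce^E$. So, for some $c>0$ and $T_n=c\,n^Ke^{\lambda n/\beta_*}$,
\[
\nu([T_n,\infty))\ge c\,e^{-\lambda n}n^{-2C_0}.
\]
Thus $T_n^{\beta_*}\nu([T_n,\infty))\ge c'n^{K\beta_*-2C_0}\to\infty$, which contradicts \eqref{tail}.
\end{proof}

\end{document}
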